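\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Ird}{\operatorname{Ird}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
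\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Frobenius descent and the reduced norm]{On Frobenius descent and the reduced norm for division algebras over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $K$ be a field that is complete for a discrete valuation and whose residue field $k$ is finite of characteristic $p$. Let $D$ be a division algebra with center $K$ and of dimension $d^2$ over $K$. Restriction of scalars defines a norm $N_{D/K}$ from the $K$-groups of $D$ to those of $K$, and one may ask whether, in positive degrees, this map is $d$ times an isomorphism. With $\ell$-adic coefficients and $\ell\neq p$, the affirmative answer goes back to Suslin and Yufryakov~\cite{SY}. For $\ell=p$ odd, it was obtained by Hesselholt, Larsen, and Lindenstrauss~\cite[Theorem~A]{HLL} by means of topological cyclic homology. We give a short proof that uses no trace methods and treats all $\ell$, all $p$, and both characteristics at once.

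\begin{bigtheorem}\label{thm:A}
For every prime number $\ell$ and every $j\geqslant1$, there is a canonical isomorphism
$$\Nrd_{D/K}\colon K_j(D,\Zl)\longrightarrow K_j(K,\Zl),$$
and it satisfies $d\cdot\Nrd_{D/K}=N_{D/K}$.
\end{bigtheorem}

In~\cite{HLL}, this is deduced from a statement about cyclotomic spectra, which is the main result of that paper. Let $S\subset K$ and $A\subset D$ be the valuation rings, let $\THH(S\,|\,K,\Zp)$ and $\THH(A\,|\,D,\Zp)$ be the $p$-complete cyclotomic spectra given by the construction of Hesselholt and Madsen~\cite{HM03}, and let $\Tr_{A/S}$ be the map from the second to the first induced by restriction of scalars. We prove the statement in question as well, without the hypothesis that $p$ be odd.

\begin{bigtheorem}\label{thm:B}
The following hold for every $p$.
\begin{enumerate}
\item There is an equivalence
$$\Trd_{A/S}\colon\THH(A\,|\,D,\Zp)\longrightarrow\THH(S\,|\,K,\Zp)$$
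of $\THH(S\,|\,K,\Zp)$-modules in cyclotomic spectra.
\item The maps $d\cdot\Trd_{A/S}$ and $\Tr_{A/S}$ are homotopic as maps of $\THH(S\,|\,K,\Zp)$-modules in spectra with an action of the circle $\mathbb{T}$.
\item If $p$ divides $d$, then $\Tr_{A/S}$ is not $p$ times a map of cyclotomic spectra. In particular, it is not homotopic to $d\cdot\Trd_{A/S}$ as a map of $\THH(S\,|\,K,\Zp)$-modules in cyclotomic spectra.
\end{enumerate}
\end{bigtheorem}

Both theorems come from one observation. Let $K^{\nr}$ be the maximal unramified extension of $K$, with Frobenius automorphism $\sigma$. The algebra $D^{\nr}=D\otimes_KK^{\nr}$ is split. Its simple module $V$ does not descend to $D$ if $d>1$. However, to make $V$ equivariant for the infinite cyclic group generated by $\sigma$, one needs only an isomorphism $\sigma^*V\to V$, with no cocycle condition. Therefore the homotopy fixed point spectra
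$$K^{\W}(D)=K(D^{\nr})^{h\sigma}\qquad\text{and}\qquad K^{\W}(K)=K(K^{\nr})^{h\sigma}$$
are equivalent, and similarly for $\THH$. What remains is descent. For $\THH$, descent follows from the existence of an element of trace $1$ in an unramified extension. For $K$-theory, it is the following result, which includes the case $D=K$.

\begin{bigtheorem}\label{thm:C}
The canonical map $K_j(D,\Zl)\to K_j^{\W}(D,\Zl)$ is an isomorphism for every prime number $\ell$ and every $j\geqslant1$.
\end{bigtheorem}

The point of the proof is that, although $K$-theory is not rigid at the residue characteristic, the cofiber of $K\to K^{\W}$ is. Modulo $\ell$, every class in this cofiber dies in a finite unramified extension. We construct a finite map from a relative curve to the affine line whose fibers near the origin consist of one section and of points defined over that extension. The latter points contribute nothing to the transfer, so homotopy invariance shows that nearby sections have the same effect. This reduces Theorem~\ref{thm:C} to finite fields.

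Apart from standard algebra and homotopy theory, the proof of Theorem~\ref{thm:C} uses only Quillen's basic theorems~\cite{Q73} and his calculation for finite fields~\cite{Q72}. For Theorem~\ref{thm:A}, we add Suslin's calculation for algebraically closed fields and Lang's theorem that $K^{\nr}$ is a $C_1$-field. The proof of Theorem~\ref{thm:B} is independent of Sections~\ref{sec:rigidity} and~\ref{sec:Nrd}.

The two earlier proofs need considerably more. The one in~\cite{HLL} uses the comparison of $K$-theory with topological cyclic homology, a localization sequence for $\THH$ of noncommutative orders, \'etale descent for Witt vectors and $\TR$, and the Tate spectral sequence calculations of~\cite{HM03}, which require $p$ to be odd. Recently, Matsukawa~\cite[Theorem~1.1.1]{Mat} proved an integral version of Theorem~\ref{thm:A} for all $p$ by comparing $K(D)$ with its \'etale hypersheafification. That proof takes as input the results of~\cite{SY}, Theorem~B(1) and the trace comparison of~\cite{HLL}, the Quillen--Lichtenbaum comparison of~\cite{CM}, local Tate duality, and, in characteristic $p$, a study of twisted cycle complexes. We use none of these results, and we do not reprove the integral version.

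Several of the ideas below are borrowed. Multiplication by a class of rank one that exists only after descent appears in both~\cite{HLL} and~\cite{Mat}. The functors in Lemma~\ref{lem:morita} and the compactness argument in the proof of Theorem~\ref{thm:B}(2) are adapted from~\cite{HLL}. The passage to the group generated by Frobenius is as in Lichtenbaum's Weil-\'etale cohomology~\cite{Lic}, and $V$ with its Frobenius is the classical isocrystal attached to $D$; see~\cite{Crew}. The rigidity argument follows the pattern of Suslin~\cite{Sus83}, Gabber~\cite{Gab}, and Gillet and Thomason~\cite{GT}, with Hensel's lemma in place of the divisibility of Jacobians. Lemma~\ref{lem:contraction} is the usual contraction of relative curves; compare~\cite[\S6.7]{BLR} and~\cite[\S4]{Kai}. The simplicial resolution in Proposition~\ref{prop:rigidity} is an instance of the observation of Bhatt and Lurie that $K$-theory is left Kan extended from smooth algebras~\cite[Appendix~A]{EHKSY}. Finally, Lemma~\ref{lem:product} is modeled on a divisibility argument of Bass and Tate~\cite{BT}.

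\section{Frobenius fixed points}\label{sec:fixed}

In this section, we introduce the fixed point construction and show that it does not distinguish $D$ from $K$.

We fix a uniformizer $\pi\in S$. We write $S_n$ for the unramified extension of $S$ of degree $n$, $k_n$ for its residue field, and $S^{\nr}$ for the union of the $S_n$. Tensor products without subscript are over $S$. For an associative $S$-algebra $\Lambda$, we put $\Lambda^{\nr}=\Lambda\otimes S^{\nr}$ and let $\sigma$ act on the second factor. Modules are left modules, and $K$-theory is connective.

Let $E$ be a functor from $S$-algebras to spectra. We define $E^{\W}(\Lambda)=E(\Lambda^{\nr})^{h\sigma}$, the fiber of $\sigma-1$, so that there is an exact sequence
\begin{equation}\label{eq:les}
E_{j+1}(\Lambda^{\nr})\xrightarrow{\ \partial\ }E_j^{\W}(\Lambda)\longrightarrow E_j(\Lambda^{\nr})\xrightarrow{\ \sigma-1\ }E_j(\Lambda^{\nr}).
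\end{equation}
Given a prime number $\ell$, we let $C^E(\Lambda)$ be the reduction modulo $\ell$ of the cofiber of the canonical map $E(\Lambda)\to E^{\W}(\Lambda)$. The homotopy groups of a spectrum reduced modulo $\ell$ are annihilated by $\ell^2$.

\begin{lemma}\label{lem:local}
Suppose that $E$ preserves filtered colimits and finite products. Then every element of $C_j^E(\Lambda)$ maps to zero in $C_j^E(\Lambda\otimes S_n)$ for some $n$.
\end{lemma}

\begin{proof}
The functor $C^E$ preserves filtered colimits, so we must show that it vanishes on $\Gamma=\Lambda^{\nr}$. The isomorphisms $\Gamma\otimes S_n\to\prod_{i\in\Z/n}\Gamma$ given by $x\otimes t\mapsto(x\sigma^i(t))_i$ identify $\pi_j(E(\Gamma^{\nr})/\ell)$ with the group of periodic functions from $\Z$ to $M=\pi_j(E(\Gamma)/\ell)$, on which $\sigma$ acts by translation. The kernel of $\sigma-1$ is the group $M$ of constant functions. Moreover, $\sigma-1$ is onto, because the partial sums of a function of period $n$ have period $\ell^2n$. Hence $E(\Gamma)/\ell\to E^{\W}(\Gamma)/\ell$ is an equivalence.
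\end{proof}

By~\cite[\S14]{Rei}, there are an embedding $S_d\subset A$ and a generator $\Pi$ of the radical $\Pi A=A\Pi$ such that
$$A=\bigoplus_{0\leqslant i<d}\Pi^iS_d,\qquad\Pi^d=\pi,\qquad A/\Pi A=k_d,$$
and such that conjugation by $\Pi$ restricts to a generator of $\Aut(S_d/S)$. So there is an integer $s\geqslant1$, prime to $d$, with $t\,\Pi^s=\Pi^s\sigma(t)$ for all $t\in S_d$. We define an $A^{\nr}$-module $P$ and a $\sigma$-semilinear endomorphism $\Phi$ of it by
$$P=A\otimes_{S_d}S^{\nr},\qquad\Phi(a\otimes b)=a\Pi^s\otimes\sigma(b).$$
With respect to the $S^{\nr}$-basis $(\Pi^i\otimes1)_{0\leqslant i<d}$, the matrix $\Theta$ of $\Phi$ is that of multiplication by $\Pi^s$ on $S[\Pi]$. Its determinant is
$$u=\pm\pi^s\in K^{\times}.$$
In particular, the linearization $\sigma^*P\to P$ of $\Phi$ becomes an isomorphism on $V=P[1/\pi]$.

\begin{lemma}\label{lem:morita}
There is an idempotent $e\in A^{\nr}$ with $P\cong A^{\nr}e$ such that, for $S^{\nr}$-modules $Q$ and $A^{\nr}$-modules $X$, the natural map $Q\to e(P\otimes_{S^{\nr}}Q)$ is an isomorphism and the natural map $P\otimes_{S^{\nr}}eX\to X$ is an isomorphism after inverting $\pi$.
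\end{lemma}

\begin{proof}
The subring $S_d\otimes S^{\nr}$ is a product of $d$ copies of $S^{\nr}$. Let $e$ be the idempotent that corresponds to the multiplication map to $S^{\nr}$. Then $P\cong A^{\nr}e$. Conjugation by $\Pi$ permutes the $d$ factors cyclically, so $e\Pi^ie=0$ for $0<i<d$. Hence $eA^{\nr}e=S^{\nr}e$, which gives the first isomorphism. The ring $D^{\nr}$ is simple, so $D^{\nr}eD^{\nr}=D^{\nr}$, and Morita theory gives the second.
\end{proof}

Thus $V$ is the simple $D^{\nr}$-module, and multiplication by $[V]$ is an equivalence $K(K^{\nr})\to K(D^{\nr})$. The spectrum $K^{\W}(D)$ is a module over the commutative ring spectrum $K^{\W}(K)$. The map $N_{D/K}\colon K^{\W}(D)\to K^{\W}(K)$ is linear, and so is the sequence~\eqref{eq:les}, up to sign.

We say that $y\in K_0^{\W}(D)$ has \emph{rank one} if its image in $K_0(D^{\nr})$ is $[V]$. A point of a homotopy fixed point space for $\sigma$ is a point $x$ together with a path from $\sigma(x)$ to $x$. So the pair $(V,\Phi)$ defines a class $y_0$ of rank one.

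\begin{proposition}\label{prop:generator}
Multiplication by any class $y$ of rank one is an equivalence $K^{\W}(K)\to K^{\W}(D)$. Moreover,
$$N_{D/K}(y_0)=d\pm\partial\{u\},$$
where $\{u\}\in K_1(K^{\nr})$ is the class of $u$.
\end{proposition}

\begin{proof}
The class $y$ determines a $\sigma$-equivariant map $K(K^{\nr})\to K(D^{\nr})$, and multiplication by $y$ is the induced map of homotopy fixed points. The underlying map is multiplication by $[V]$, which is an equivalence.

The class $N_{D/K}(y_0)$ is represented by the pair $((K^{\nr})^d,\Theta\circ\sigma)$, while the pair $((K^{\nr})^d,\sigma)$ represents $d$. The two points are the same, and the two paths differ by the loop $\Theta$, whose class is $\{u\}$. By the definition of $\partial$, the two classes differ by $\pm\partial\{u\}$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section, we prove Theorem~\ref{thm:C}. We fix $\ell$ and write $C$ for the functor $C^E$ with $E$ equal to $K$-theory. A bimodule over two $S$-algebras, central over $S$ and finitely generated projective on the left, induces a map on $C$, because tensoring with it commutes with $(-)^{\nr}$ and with $\sigma$. A direct sum of bimodules induces the sum of the maps. In particular, $C$ has transfers along finite locally free extensions.

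Let $\mathcal{H}$ be the category of commutative henselian local $S$-algebras $(R,\m_R)$ for which $S\to R$ is local and induces an isomorphism of residue fields. For $R$ in $\mathcal{H}$ and a set of variables $X$, let $R\{X\}$ be the henselization of $R[X]$ at the maximal ideal $(\m_R,X)$. We begin with two lemmas on curves.

\begin{lemma}\label{lem:contraction}
Let $R$ be a noetherian local ring, and let $U$ be an affine \'etale scheme over $\Spec R[z]$ such that the closed subscheme $\Sigma\subset U$ defined by $z$ maps isomorphically to $\Spec R$. Then there are an affine open neighborhood $\Spec B\subset U$ of $\Sigma$ and an element $h\in zB$ such that $B$ is finite over $R[h]$.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $U$ is open in a scheme $\bar U$ that is finite over $\mathbb{P}^1_R$. The section $\Sigma$ is closed in $\bar U$, and hence is an effective Cartier divisor on $\bar U$. Since $\Sigma$ is affine, there are exact sequences
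\begin{multline*}
H^0(\bar U,\mathcal{O}(m\Sigma))\to H^0(\Sigma,\mathcal{O}(m\Sigma)|_{\Sigma})\\
\to H^1(\bar U,\mathcal{O}((m-1)\Sigma))\to H^1(\bar U,\mathcal{O}(m\Sigma))\to0.
\end{multline*}
A sequence of surjections of noetherian modules stabilizes, so the first map is onto for large $m$. For such an $m$, the line bundle $\mathcal{O}(m\Sigma)$ has a section $\beta$ without zeros on $\Sigma$. If $\alpha$ is its tautological section, then $w=\alpha/\beta$ is a proper map $\bar U\to\mathbb{P}^1_R$, and the inverse image of the zero section is the divisor $m\Sigma$.

Let $Y\subset\bar U$ be the union of $\bar U\smallsetminus U$ and the locus where $w$ is not quasi-finite. It is closed and disjoint from $\Sigma$, so $w(Y)$ is closed and disjoint from the zero section. We can therefore choose $v\in R[t]$ with $v(0)\in R^{\times}$ such that $\Spec R[t,1/v]$ does not meet $w(Y)$. The inverse image of this open set lies in $U$ and is proper and quasi-finite over it. So it is of the form $\Spec B$, with $B$ finite over $R[w,1/v(w)]$ and $w\in zB$.

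Put $h=w^r/v(w)$, where $r>\deg v$. The equation $w^r-hv(w)=0$ shows that $w$ is integral over $R[h]$. Also $1/v(w)\in R[w,h]$, because $t^r$ and $v$ generate the unit ideal of $R[t]$. Hence $B$ is finite over $R[h]$.
\end{proof}

\begin{lemma}\label{lem:function}
In the situation of Lemma~\ref{lem:contraction}, suppose that $R$ is in $\mathcal{H}$. For every $n\geqslant1$, there exists $f\in B$ such that the map $R[t]\to B$ with $t\mapsto f$ is finite and flat, and such that
$$B/(\m_R,f)=B/(\m_R,z)\times B'=k\times B'$$
with $B'$ an algebra over $k_n$.
\end{lemma}

\begin{proof}
Write $h=zg$, and choose an equation $\sum_{i=0}^ma_i(h)g^{m-i}=0$ with $a_i\in R[t]$ and $a_0=1$. Let $r\geqslant2$ be a multiple of $n$ with $r\geqslant\deg a_i$ for all $i$. Let $q\in S[t]$ be monic of degree $r$ and irreducible modulo $\pi$, and put
$$f=z\,q(h).$$
Since $fg=hq(h)$, multiplying the equation by $f^m$ gives
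$$\sum_{i=0}^ma_i(h)\,f^i\,(hq(h))^{m-i}=0.$$
This is a monic equation of degree $m(r+1)$ for $h$ over $R[f]$, so $B$ is finite over $R[f]$. On each fiber over $\Spec R$, the map $f$ is a finite map from a smooth curve to the affine line, and so is flat. As $B$ is flat over $R$, the fiberwise criterion shows that $B$ is flat over $R[t]$.

Finally, $q(h)$ is congruent modulo $z$ to the unit $q(0)$, so $z$ and $q(h)$ are comaximal. This gives the product decomposition, with $B'=B/(\m_R,q(h))$. The latter is an algebra over $k[t]/(q)\cong k_r$, which contains $k_n$.
\end{proof}

\begin{proposition}\label{prop:sections}
Let $R$ in $\mathcal{H}$ be noetherian, and let $\Lambda$ be an $R$-algebra such that $C(\Lambda)\to C(\Lambda[t])$ is an equivalence. Then the map
$$C_j(\Lambda\otimes_RR\{z\})\longrightarrow C_j(\Lambda)$$
induced by $z\mapsto a$ is the same for all $a\in\m_R$.
\end{proposition}

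\begin{proof}
A given class comes from some $x\in C_j(\Lambda\otimes_RB)$, where $\Spec B$ is an \'etale neighborhood of the point $(\m_R,z)$ with the same residue field. Since $R$ is henselian, we may shrink the neighborhood so that $B/zB=R$, and then again so that $B$ is as in Lemma~\ref{lem:contraction}. By Lemma~\ref{lem:local}, the class $x$ vanishes on $\Lambda\otimes_RB\otimes S_n$ for some $n$. Choose $f$ as in Lemma~\ref{lem:function} for this $n$, and let $f_*(x)\in C_j(\Lambda[t])$ be the transfer of $x$.

Let $\epsilon_a\colon B\to R$ be the map given by $z\mapsto a$, and put $b=\epsilon_a(f)\in\m_R$. The $R$-algebra $B/(f-b)$ is finite and free, with reduction $k\times B'$. Since $R$ is henselian, it follows that
$$B/(f-b)=R\times Z,$$
where the first projection is $\epsilon_a$ and $Z/\m_RZ=B'$. By Hensel's lemma, the map $S_n\to B'$ lifts to $Z$, so $x$ vanishes on $\Lambda\otimes_RZ$.

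The transfer followed by evaluation at $t=b$ is induced by the bimodule $\Lambda\otimes_RB/(f-b)$. Hence the value of $f_*(x)$ at $t=b$ is the sum of $\epsilon_a(x)$ and the transfer of the image of $x$ on $\Lambda\otimes_RZ$. The second term is zero, so this value is $\epsilon_a(x)$. By the hypothesis on $\Lambda$, the value does not depend on $b$.
\end{proof}

The hypothesis on $\Lambda$ will be supplied by the next lemma.

\begin{lemma}\label{lem:regular}
If $R=S\{x_1,\dots,x_r\}$ with $r\geqslant0$, then $A\otimes R\otimes S_n$ is noetherian and of finite global dimension.
\end{lemma}

\begin{proof}
The ring is finite over $R$, and $\Pi$ is a normal non-zero-divisor in its Jacobson radical. The quotient by $\Pi$ is $k_d\otimes_k(R/\pi R)\otimes_kk_n$, which is commutative and regular of dimension $r$. A noetherian ring has finite global dimension if its quotient by such an element does~\cite[Theorem~7.3.7]{MR}.
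\end{proof}

\begin{proposition}\label{prop:rigidity}
The map $C(A)\to C(A/\pi A)$ is an equivalence.
\end{proposition}

\begin{proof}
We first show that $C(A)\to C(A\otimes S\{X\})$ is an equivalence for every set $X$. By passage to filtered colimits, we may assume that $R=S\{X\}$ has finitely many variables $x_1,\dots,x_r$. The $K$-theory of regular noetherian rings is homotopy invariant~\cite[\S6]{Q73}. So by Lemma~\ref{lem:regular}, Proposition~\ref{prop:sections} applies to $\Lambda=A\otimes R$.

Consider the $S$-algebra map $R\to R\{z\}$ that sends $x_i$ to $z$ and fixes the other variables. Its composite with $z\mapsto x_i$ is the identity. Its composite with $z\mapsto0$ is the endomorphism $\rho_i$ of $R$ that sets $x_i$ equal to zero. Thus each $\rho_i$ induces the identity on $C_*(A\otimes R)$, and so does their composite $R\to S\to R$. Since $S\to R\to S$ is the identity, the claim follows.

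Next, the functor $R\mapsto\m_R$ from $\mathcal{H}$ to sets has the left adjoint $X\mapsto S\{X\}$. Let $R_\bullet\to k$ be the associated comonad resolution of the object $k$ of $\mathcal{H}$. Each $R_m$ is of the form $S\{X\}$, and the simplicial set $\m_{R_\bullet}$ is contractible, since its augmentation to $\m_k=\{0\}$ has an extra degeneracy. We claim that for every $S$-algebra $\Gamma$ that is finite and free as an $S$-module, the map
\begin{equation}\label{eq:resolution}
|K(\Gamma\otimes R_\bullet)|\longrightarrow K(\Gamma\otimes k)
\end{equation}
is an equivalence.

The kernel $I_m=\Gamma\otimes\m_{R_m}$ of $\Gamma\otimes R_m\to\Gamma\otimes k$ lies in the Jacobson radical. So $K_0(\Gamma\otimes R_m)\to K_0(\Gamma\otimes k)$ is injective. It is also surjective, because idempotents lift to the $\pi$-adically complete ring $\Gamma$ and to its matrix rings. Furthermore, $\GL(\Gamma\otimes R_\bullet)\to\GL(\Gamma\otimes k)$ is onto with kernel $1+M_\infty(I_\bullet)$. As a simplicial set, this kernel is a direct sum of copies of $\m_{R_\bullet}$, and so is contractible. It follows that
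$$|B\GL(\Gamma\otimes R_\bullet)^+|\longrightarrow B\GL(\Gamma\otimes k)^+$$
is a homology isomorphism between connected infinite loop spaces, and hence an equivalence. Since $\Omega^\infty$ commutes with realizations of connective spectra, this proves that~\eqref{eq:resolution} is an equivalence.

The spectrum $C(A\otimes R)$ is formed from the spectra $K(A\otimes S_n\otimes R)$ by a filtered colimit and by fibers and cofibers, all of which commute with realization. Taking $\Gamma=A\otimes S_n$, we obtain $|C(A\otimes R_\bullet)|\simeq C(A/\pi A)$. By the first part of the proof, the left-hand side is $C(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first treat the residue field $k_d$ of $A$. Let $\bar k$ be the residue field of $S^{\nr}$. Since $\sigma$ permutes the $d$ factors of $k_d\otimes_k\bar k$ cyclically, $K^{\W}(k_d)\simeq K(\bar k)^{h\sigma^d}$. Quillen's calculation~\cite{Q72} shows that for $j>0$, the endomorphism $\sigma^d-1$ of $K_j(\bar k)$ is onto with kernel $K_j(k_d)$. It is zero on $K_0(\bar k)=\Z$. So the cofiber of $K(k_d)\to K^{\W}(k_d)$ is $\Sigma^{-1}H\Z$, and
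$$C_j(k_d)=0\qquad\text{for all }j\geqslant0.$$
By Lemma~\ref{lem:regular} and the localization, d\'evissage, and resolution theorems~\cite{Q73}, there are cofiber sequences
$$K(k_d\otimes S_n)\to K(A\otimes S_n)\to K(D\otimes S_n),$$
compatible with $\sigma$ and with change of $n$. They give a cofiber sequence $C(k_d)\to C(A)\to C(D)$. Therefore $C_j(A)\to C_j(D)$ is onto for $j\geqslant1$.

We show that this map is also zero. Choose $m\geqslant d$ prime to $d\ell$, and put $\pi'=\pi^{1/m}$ and $K'=K(\pi')$. Since $m$ is prime to $d$, the algebra $D'=D\otimes_KK'$ is a division algebra. Let $A'\supset A$ be its valuation ring. Since $m\geqslant d$, we have $\Pi\in\pi'A'$, so $A\to A'/\pi'A'$ factors through $k_d$. Hence the composite
$$C_j(A)\longrightarrow C_j(A')\longrightarrow C_j(A'/\pi'A')$$
is zero. As $K'/K$ is totally ramified, the functor $C$ on $S[\pi']$-algebras is the same whether it is formed over $S$ or over $S[\pi']$. So the second map is an isomorphism, by Proposition~\ref{prop:rigidity} for $A'$, and the first map is zero. It follows that the image of $C_j(A)$ in $C_j(D)$ dies in $C_j(D')$. But $C_j(D)\to C_j(D')$ is injective, since its composite with the transfer is multiplication by $m$, which is prime to $\ell$.

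We conclude that $C_j(D)=0$ for $j\geqslant1$. Let $X$ be the $\ell$-completion of the cofiber of $K(D)\to K^{\W}(D)$. Then $\pi_j(X)/\ell\subset C_j(D)$, so $\pi_j(X)$ is $\ell$-divisible for $j\geqslant1$. The homotopy groups of an $\ell$-complete spectrum contain no non-zero $\ell$-divisible subgroup~\cite[Proposition~2.5]{Bou}. So $\pi_j(X)=0$ for $j\geqslant1$, and the theorem follows.
\end{proof}

\section{The reduced norm}\label{sec:Nrd}

In this section, we prove Theorem~\ref{thm:A}. Theorem~\ref{thm:C} and Proposition~\ref{prop:generator} already provide an isomorphism. The following lemma will show that it is canonical and has the required relation to the norm.

\begin{lemma}\label{lem:product}
Let $j\geqslant1$, let $x\in K_j(K,\Zl)$, and let $z\in K_1(K^{\nr})$. Then the product $z\cdot x$ is zero in $K_{j+1}(K^{\nr},\Zl)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $F=K^{\nr}$. By Suslin's theorem~\cite{Sus83,Sus84}, see also~\cite[Chapter~VI, \S1]{Wei}, the $\Aut(\Omega/K)$-module $K_j(\Omega,\Zl)$ is $\Zl(i)$ if $j=2i$ and $\ell$ is invertible in $K$, and is zero otherwise. So it is torsion-free. It also has no non-zero invariants, because a finite extension of $K$ contains only finitely many roots of unity. Hence $x$ vanishes over $\Omega$.

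Let $H\subset K_{j+1}(F,\Zl)$ be the subgroup generated by the classes $N_{L/F}(\{v\}\cdot\xi)$, where $L\subset\Omega$ is finite over $F$, where $v\in L^{\times}$, and where $\xi\in K_j(L,\Zl)$ vanishes over $\Omega$. It contains $z\cdot x$. Since an $\ell$-divisible subgroup of $K_{j+1}(F,\Zl)$ is zero, it suffices to show that $H=\ell H$.

Consider a generator of $H$. As $K$-theory modulo $\ell$ preserves filtered colimits, there is a finite extension $L'/L$ in $\Omega$ over which $\xi$ becomes $\ell\xi'$ for some $\xi'\in K_j(L',\Zl)$. The class $\xi'$ vanishes over $\Omega$, since $K_j(\Omega,\Zl)$ is torsion-free. By Lang's theorem~\cite{Lang}, the field $F$ and its finite extensions are $C_1$. So the form $N_{L'/L}(v')-vt^{[L':L]}$ in $(v',t)\in L'\times L$ has a non-trivial zero, which shows that $v=N_{L'/L}(v')$ for some $v'$. The projection formula now gives
$$N_{L/F}(\{v\}\cdot\xi)=\ell\,N_{L'/F}(\{v'\}\cdot\xi')\in\ell H.\qedhere$$
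\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $j\geqslant1$, and let $y\in K_0^{\W}(D)$ have rank one. By Theorem~\ref{thm:C}, applied to $K$ and to $D$, and by Proposition~\ref{prop:generator}, the three maps
$$K_j(K,\Zl)\longrightarrow K_j^{\W}(K,\Zl)\xrightarrow{\ \cdot\,y\ }K_j^{\W}(D,\Zl)\longleftarrow K_j(D,\Zl)$$
are isomorphisms. We let $\Nrd_{D/K}$ be the resulting isomorphism from right to left. By Lemma~\ref{lem:product} and the linearity of $\partial$, we have
\begin{equation}\label{eq:annihilate}
x\cdot\partial(z)=\pm\partial(z\cdot x)=0
\end{equation}
for all $x\in K_j(K,\Zl)$ and $z\in K_1(K^{\nr})$.

Since $K_1(D^{\nr})=K_1(K^{\nr})\cdot[V]$, the sequence~\eqref{eq:les} shows that any other class of rank one has the form $y+\partial(z)\cdot y$. So by~\eqref{eq:annihilate}, the map $\Nrd_{D/K}$ does not depend on $y$. The notion of rank one refers only to the simple $D^{\nr}$-module, and any two choices of $K^{\nr}$ are isomorphic over $K$ compatibly with $\sigma$. Thus $\Nrd_{D/K}$ depends on no choices.

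Finally, the outer two maps above commute with the norm, and Proposition~\ref{prop:generator} and~\eqref{eq:annihilate} give
$$N_{D/K}(x\cdot y_0)=x\cdot(d\pm\partial\{u\})=d\cdot x.$$
This says that $N_{D/K}=d\cdot\Nrd_{D/K}$.
\end{proof}

\section{The reduced trace}\label{sec:Trd}

In this section, we prove Theorem~\ref{thm:B}. For an $S$-algebra $\Lambda$, let $\mathcal{C}(\Lambda)$ be the category of bounded complexes of finitely generated projective $\Lambda$-modules, in which the weak equivalences are the maps that become quasi-isomorphisms after inverting $\pi$. By definition, $\THH(\Lambda\,|\,\Lambda[1/\pi])$ is the topological Hochschild homology of $\mathcal{C}(\Lambda)$.

We use the formal properties of this construction~\cite{DM}, \cite[\S1]{HM03}. Exact functors induce maps of cyclotomic spectra, natural weak equivalences induce homotopies, and bi-exact functors induce pairings. The cyclotomic trace $\tr\colon K(\mathcal{C}(\Lambda))\to\TC(\Lambda\,|\,\Lambda[1/\pi])$ is natural and multiplicative. The underlying spectrum preserves filtered colimits and finite products in $\Lambda$. Finally, for a connective $p$-complete cyclotomic spectrum $X$, the spectra $\TC(X)$ and $\TC^-(X)$ are the spectra of maps from $\mathbb{S}_p$ to $X$ in cyclotomic spectra and in spectra with $\mathbb{T}$-action, respectively~\cite{NS}.

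\begin{lemma}\label{lem:thhdescent}
Let $E(\Lambda)$ be either $\THH(\Lambda)$ or $\THH(\Lambda\,|\,\Lambda[1/\pi])$. The map of cyclotomic spectra $E(\Lambda)\to E(\Lambda^{\nr})^{h\sigma}$ is an equivalence after $p$-completion.
\end{lemma}

\begin{proof}
Equivalences are detected on underlying spectra, so we must show that $C^E(\Lambda)$, formed with $\ell=p$, vanishes. Choose $t\in S_n=\THH_0(S_n)$ with trace $1\in S$. Extension of scalars, multiplication by $t$, and restriction of scalars give maps
$$E(\Lambda)\longrightarrow E(\Lambda\otimes S_n)\xrightarrow{\ t\ }E(\Lambda\otimes S_n)\longrightarrow E(\Lambda)$$
that are natural in $\Lambda$. By the projection formula, the composite is multiplication by the trace of $t$, and so is an equivalence. Therefore $C_j^E(\Lambda)\to C_j^E(\Lambda\otimes S_n)$ is injective for all $n$, and Lemma~\ref{lem:local} shows that $C_j^E(\Lambda)=0$.
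\end{proof}

From now on, $\THH$ and the spectra derived from it are $p$-completed, and we omit this from the notation. Since $\TC$ is exact, Lemma~\ref{lem:thhdescent} holds for $\TC$ as well. In particular, the sequence~\eqref{eq:les} provides maps $\partial\colon\TC_{j+1}(S^{\nr}\,|\,K^{\nr})\to\TC_j(S\,|\,K)$ and $\partial\colon\TC_{j+1}(S^{\nr})\to\TC_j(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The map $\sigma^*P\to P$ defined by $\Phi$ is a weak equivalence in $\mathcal{C}(A^{\nr})$. So $(P,\Phi)$ defines a class in $\pi_0(K(\mathcal{C}(A^{\nr}))^{h\sigma})$, and its trace is a class $\tilde y\in\TC_0(A\,|\,D)$. Multiplication by $\tilde y$ is a map
$$\Ird_{A/S}\colon\THH(S\,|\,K)\longrightarrow\THH(A\,|\,D)$$
of $\THH(S\,|\,K)$-modules in cyclotomic spectra. By Lemma~\ref{lem:thhdescent}, it is obtained by taking homotopy fixed points from the $\sigma$-equivariant map
$$\THH(S^{\nr}\,|\,K^{\nr})\longrightarrow\THH(A^{\nr}\,|\,D^{\nr})$$
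given by multiplication by the image of $\tilde y$. This image is $\tr[P]$, so the underlying map is induced by the functor $P\otimes_{S^{\nr}}-$. By Lemma~\ref{lem:morita}, the functor $X\mapsto eX$ is inverse to it up to natural weak equivalences. Hence $\Ird_{A/S}$ is an equivalence, and we define $\Trd_{A/S}$ to be its inverse.
\end{proof}

For the other two parts, we use the localization sequence for a commutative discrete valuation ring $\mathcal{O}$ with quotient field $F$ and residue field $\kappa$; see~\cite[\S1.5]{HM03} and~\cite[\S4.1]{BM}. It identifies $K(\mathcal{C}(\mathcal{O}))$ with $K(F)$, and it provides a natural map
$$\delta\colon\TC(\mathcal{O}\,|\,F)\longrightarrow\Sigma\TC(\kappa),$$
which the trace makes compatible with Quillen's boundary map $K(F)\to\Sigma K(\kappa)$.

The module map $\Tr_{A/S}\circ\Ird_{A/S}$ is multiplication by $\tau=\Tr_{A/S}(\tilde y)$. This class is the trace of $N_{D/K}(y_0)$, so Proposition~\ref{prop:generator} gives
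\begin{equation}\label{eq:tau}
\tau=d\pm\partial(\tr\{u\})\in\TC_0(S\,|\,K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
We must show that the image of $\tau$ in $\TC_0^-(S\,|\,K)$ is $d$. Since $u$ lies in $K^{\times}$, we have
$$\partial(\tr\{u\})=\pm\varepsilon\cdot\tr\{u\},\qquad\text{where }\varepsilon=\partial(1)\in\TC_{-1}(S).$$
So it suffices to show that $\varepsilon$ maps to zero in $\TC_{-1}^-(S)$. The map $\TC(S)\to\TC^-(S)$ factors through $\TF(S)=\operatorname{holim}_{n,F}\TR^n(S;p)$; see~\cite[\S II.4]{NS}. The spectrum $\TR^n(S;p)$ is connective, and its $\pi_0$ is the ring of Witt vectors $W_n(S)$ by~\cite[Theorem~F]{HM97}. The groups $W_n(S)$ are pro-$p$ groups, and the maps $F$ are continuous. Hence $\TF_{-1}(S)=\lim^1_{n,F}W_n(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
We take $\mathcal{O}=S^{\nr}$. By~\cite[Theorem~B]{HM97}, the homotopy of $\TC(\bar k)$ is $\Zp\cdot1$, concentrated in degree zero. So $\delta$ induces a homomorphism
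$$\TC_0(S\,|\,K)\longrightarrow\pi_0\big((\Sigma\TC(\bar k))^{h\sigma}\big)=\Zp.$$
Quillen's boundary map on $K_1$ is the valuation, up to sign, so this homomorphism sends $\partial(\tr\{u\})$ to $\pm s$. By~\eqref{eq:tau}, the image of $\tau$ is congruent to $\pm s$ modulo $d$. If $p$ divides $d$, then $s$ is prime to $p$, and hence $\tau=\Tr_{A/S}(\tilde y)$ is not divisible by $p$. So $\Tr_{A/S}$ is not $p$ times a map of cyclotomic spectra.
\end{proof}

\begin{remark}
The class $\tilde y$ is the trace of $y_0$. As the trace is multiplicative, it carries the isomorphism $\Nrd_{D/K}$ of Theorem~\ref{thm:A} for $\ell=p$ to the one induced by $\Trd_{A/S}$. This is how the reduced norm is defined in~\cite{HLL}.
\end{remark}

\end{document}
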